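\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools}

\theoremstyle{plain}
\newtheorem*{main1}{Main Theorem I}
\newtheorem*{main2}{Main Theorem II}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{ex*}{Example}
\declaretheorem[style=definition,sibling=thm,name=Definition,qed={$\diamondsuit$}]{de}
\declaretheorem[style=definition,sibling=thm,name=Example,qed={$\diamondsuit$}]{ex}
\declaretheorem[style=definition,sibling=thm,name=Remark,qed={$\diamondsuit$}]{re}

\newcommand{\NN}{\mathbb{N}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Vec}{\mathbf{Vec}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

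\begin{document}

\title{A short proof of the universality of high-strength tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bik, Danelon, Draisma and Eggermont proved that a proper subset of a
polynomial functor that is stable under linear maps is covered by finitely
many smaller polynomial functors. We derive their theorem directly from
Krull's height theorem, one Taylor expansion, and complete reducibility.
The proof uses no structure theory of closed subsets of polynomial functors,
and it gives explicit bounds. We also reprove their second theorem, on the
smallest and largest infinite tensors with a dense orbit.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $K$ is algebraically closed and has
characteristic zero. Consider a finite direct sum
$P=S_{\lambda_1}\oplus\cdots\oplus S_{\lambda_\ell}$ of Schur functors of
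positive degrees. A linear map $\phi\colon V\to U$ between
finite-dimensional vector spaces sends a tensor $f\in P(V)$ to a tensor
$P(\phi)f\in P(U)$, which we call a {\em specialisation} of $f$.

\begin{ex*}
If $P=S^d$, then tensors are forms of degree $d$, and to specialise is to
make a linear substitution. The least number of reducible forms that add up
to $f$, called the strength of $f$, does not increase under specialisation.
\hfill$\diamondsuit$
\end{ex*}

This paper gives short proofs of the two main theorems of
Bik-Danelon-Draisma-Eggermont \cite{BDDE}. The first is a dichotomy.

\begin{main1}[Theorem~\ref{thm:MainI}]
A class of tensors in $P$ that is stable under specialisation either
contains all tensors, or is covered by the images of finitely many
polynomial transformations from polynomial functors smaller than $P$. If $P$
is a single Schur functor, then in the second case the tensors in the class
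have bounded strength.
\end{main1}

For forms, this is due to Kazhdan-Ziegler \cite{KZ}. For Zariski-closed
classes, it was proved in \cite{BDE} for symmetric and alternating tensors,
and in general in \cite[Theorem 4.2.5]{Bik} and \cite{BDES}, by the method
of shifting and localising from Draisma's Noetherianity theorem
\cite{Draisma}. The proof in \cite{BDDE} quotes the closed case, and then
shows that a dense class contains all tensors by means of an incidence
variety, a tangent space computation and Chevalley's theorem.

We need neither of these two steps. If $f\in P(V)$ lies in a class that
misses some element of $P(U)$, then the map
\[
\Hom(V,U)\to P(U),\qquad \phi\mapsto P(\phi)f
\]
is not surjective. Its coordinates are $\dim P(U)$ ordinary forms, and a
one-paragraph argument shows that some linear combination of them has small
strength (Lemma~\ref{lm:Forms}). That combination is the image of $f$ under
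a nonzero morphism of functors, so we can solve for one Schur component of
$f$ (Proposition~\ref{prop:Cover}). This is the entire proof. It includes
the closed case, and it is effective.

\begin{cor*}[Corollary~\ref{cor:Bound}]
If $P$ is a Schur functor of degree $d\geq 1$, then a tensor of strength
greater than $(d-1)d^d\dim P(U)$ specialises to every element of $P(U)$.
\end{cor*}

Several ingredients are borrowed. The map $\phi\mapsto P(\phi)f$ is also the
starting point in \cite{KZ}; see \cite[Theorem 3.5]{LZ} for a related
universality theorem for multilinear forms. With an unspecified bound,
Lemma~\ref{lm:Forms} is a known consequence of the work of Ananyan-Hochster
\cite{AH}; see \cite[Proposition 2.6]{LS}. The idea of reading off a
strength decomposition from a Taylor expansion at a smooth point is that of
Kazhdan-Lampert-Polishchuk \cite{KLP}, who build on Schmidt \cite{Schmidt}
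and apply it to singular loci. What we add is that, applied to the zero
fibre instead, this idea proves Lemma~\ref{lm:Forms} at once, and that this
lemma implies Main Theorem I for every $P$.

\medskip

The second theorem concerns the inverse limit $P_\infty$ of the spaces
$P(K^n)$, on which the group $\GL_\infty=\bigcup_n\GL_n$ acts. For
$p,q\in P_\infty$, the notation $p\preceq q$ means that $p$ is obtained from
$q$ by applying an infinite matrix whose rows have finite support.

\begin{main2}[Theorem~\ref{thm:MainII}]
If all summands of $P$ have the same degree, then the set of tensors in
$P_\infty$ with a dense $\GL_\infty$-orbit has a least and a greatest
element with respect to $\preceq$.
\end{main2}

Here we keep the block-by-block plan of \cite{BDDE}. Its appeals to the
structure theory in \cite{Bik} are replaced by repeated use of
Lemma~\ref{lm:Forms}.

\subsection*{Structure of the paper}

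The definitions, the precise statements and the four textbook facts that we
use are collected in \S\ref{sec:Defs}. Main Theorems I and II are proved in
\S\ref{sec:ProofI} and \S\ref{sec:ProofII}. In \S\ref{sec:Examples} we work
out the bounds, and show by an example that Main Theorem II fails without
its hypothesis on the degrees.

\section{Definitions and main results}\label{sec:Defs}

The definitions in this section agree with those in \cite{BDDE}.

\subsection{Strength}

A {\em form} is a homogeneous polynomial. Each form comes with a specified
degree, and it is allowed to be zero. A linear combination is
{\em nontrivial} if its coefficients are not all zero.

\begin{de}
The {\em strength} $\str(F)$ of a form $F$ of degree $d\geq1$ is the least
$k\geq 0$ for which $F=g_1h_1+\ldots+g_kh_k$, where $g_j,h_j$ are forms of
positive degrees with sum $d$. Nonzero linear forms have infinite strength.
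\end{de}

We use two facts from algebraic geometry \cite[Chapters 1 and 2]{Shaf}.
\begin{enumerate}
\item[(A)] Every irreducible component of the common zero set of $N$
polynomials on $K^n$ has codimension at most $N$.
\item[(B)] An irreducible closed subvariety $Z\subseteq K^n$ of codimension
$c$ has a smooth point $z$, and in the local ring of $K^n$ at $z$ the ideal
of $Z$ is generated by $c$ elements.
\end{enumerate}

\subsection{Polynomial functors and their maps}

Write $\Vec$ for the category of finite-dimensional $K$-vector spaces. A
functor $P\colon\Vec\to\Vec$ is {\em polynomial} if the maps
$\phi\mapsto P(\phi)$ are polynomial of bounded degree; the least bound is
$\deg(P)$. It is {\em homogeneous} of degree $d$ if all these maps are.
Every polynomial functor is the direct sum of its homogeneous parts $P_d$,
and it is {\em pure} if $P_0=0$. We regard a finite-dimensional vector space
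as a constant functor, of degree $0$.

A {\em polynomial transformation} $\alpha\colon Q\to P$ is a family of
polynomial maps $\alpha_V\colon Q(V)\to P(V)$ with
$\alpha_U\circ Q(\phi)=P(\phi)\circ\alpha_V$ for all $\phi\colon V\to U$. It
is a {\em morphism} if the $\alpha_V$ are linear. We use two facts from
representation theory; see \cite[Chapter I, Appendix A]{Mac} and
\cite[Lecture 6]{FH}.
\begin{enumerate}
\item[(C)] Every polynomial functor is a finite direct sum of irreducible
ones, the Schur functors. Injective morphisms have left inverses, and the
space $\Hom(Q,P)$ of morphisms is finite-dimensional.
\item[(D)] A Schur functor $S$ of degree $d$ is a direct summand of
$T^d\colon V\mapsto V^{\otimes d}$, and $\dim S(K^n)$ is a polynomial in $n$
of degree $d$.
\end{enumerate}

\begin{de}
Let $P$ be homogeneous of degree $d\geq 1$. The {\em strength} of
$f\in P(V)$ is the least number of terms (infinite if there is none) in an
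expression $f=\sum_j\beta_j(g_j,h_j)$. Here each
$\beta_j\colon Q_j\oplus R_j\to P$ is a bilinear polynomial transformation,
$Q_j,R_j$ are Schur functors of positive degrees with sum $d$, and
$g_j\in Q_j(V)$, $h_j\in R_j(V)$.
\end{de}

\subsection{Subsets and universality}

A {\em subset} $X$ of $P$ is a family of sets $X(V)\subseteq P(V)$ with
$P(\phi)X(V)\subseteq X(U)$ for all $\phi\colon V\to U$. It is {\em closed}
if all $X(V)$ are Zariski-closed, and {\em proper} if $X(U)\neq P(U)$ for
some $U$. We write $Q\lessdot P$, and call $Q$ {\em smaller} than $P$, if
$Q\not\cong P$ and, for the largest $d$ with $Q_d\not\cong P_d$, the functor
$Q_d$ is a quotient of $P_d$.

\begin{thm}[Main Theorem I of \cite{BDDE}]\label{thm:MainI}
Let $X$ be a proper subset of a pure polynomial functor~$P$.
\begin{enumerate}
\item There are finitely many polynomial functors $Q_i\lessdot P$ and
polynomial transformations $\alpha_i\colon Q_i\to P$ such that
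$X(V)\subseteq\bigcup_i\im(\alpha_{i,V})$ for all $V\in\Vec$.
\item Some proper closed subset of $P$ contains $X$.
\item If $P$ is irreducible, then the strength of the elements of $X(V)$ is
bounded independently of $V$.
\end{enumerate}
\end{thm}

As in \cite{BDDE}, the $Q_i$ may have a part of degree $0$. This is needed
already for the linearly dependent pairs in $S^1\oplus S^1$, which are
covered by $(v,c)\mapsto(cv,v)$ and $(v,c)\mapsto(v,cv)$ with $c\in K$.

\subsection{Limits and dense orbits}\label{ssec:Limits}

An element of $P_\infty$ is a sequence $q=(q_n)_{n\geq0}$ of tensors
$q_n\in P(K^n)$ compatible with the projections $K^{n+1}\to K^n$ onto the
first $n$ coordinates. The space $P_\infty$ carries the inverse limit of the
Zariski topologies.

Let $E$ be the monoid of $\NN\times\NN$ matrices all of whose rows have
finite support. It acts on $P_\infty$: if the first $m$ rows of $M\in E$ are
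$(\psi\ \,0)$ with $\psi\in K^{m\times n}$, then $(P(M)q)_m=P(\psi)q_n$. We
write $p\preceq q$ if $p=P(M)q$ for some $M\in E$. Extending invertible
finite matrices by an infinite identity block gives the subgroup
$\GL_\infty\subseteq E$.

Each $q\in P_\infty$ generates a subset $X_q$ of $P$, given by
\[
X_q(U):=\{P(\phi)q_n\mid n\geq0,\ \phi\in\Hom(K^n,U)\}.
\]
This set does not change if we use only large $n$. The image of
$\GL_\infty\!\cdot q$ in $P(K^m)$ consists of the tensors $P(\phi)q_n$ with
$\phi$ surjective, and surjections are dense in $\Hom(K^n,K^m)$ for
$n\geq m$. Hence
\begin{equation}\label{eq:Dense}
\GL_\infty\!\cdot q\text{ is dense in }P_\infty
\quad\Longleftrightarrow\quad
X_q(K^m)\text{ is dense in }P(K^m)\text{ for all }m.
\end{equation}

\begin{thm}[Main Theorem II of \cite{BDDE}]\label{thm:MainII}
Let $P$ be a homogeneous polynomial functor of degree $d\geq1$. There are
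$p,r\in P_\infty$ with dense $\GL_\infty$-orbits such that every
$q\in P_\infty$ with a dense $\GL_\infty$-orbit satisfies
$p\preceq q\preceq r$.
\end{thm}

\begin{re}
The characteristic enters our proofs of these two theorems only through (C)
and (D), applied to functors of degree at most $\deg(P)$. For such functors,
both facts remain true in characteristic greater than $\deg(P)$
\cite{Green}. So the two theorems hold there as well.
\end{re}

\section{Proof of Main Theorem I}\label{sec:ProofI}

\subsection{Forms that miss a value}

\begin{lm}\label{lm:Forms}
Let $F_1,\ldots,F_N$ be forms on $K^n$ of positive degrees $d_1,\ldots,d_N$,
and suppose that the map $F=(F_1,\ldots,F_N)\colon K^n\to K^N$ is not
surjective. Then, for some $d$, a nontrivial linear combination of the $F_i$
of degree $d$ has strength at most $(d-1)(N-1)$.
\end{lm}
\begin{proof}
Pick $y\notin\im(F)$. The $N$ equations $F_i(x)=t^{d_i}y_i$ have no solution
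$(x,t)\in K^{n+1}$ with $t\neq0$, since that would give $F(x/t)=y$. So their
solution set is $F^{-1}(0)\times\{0\}$, which contains the origin. By (A),
$F^{-1}(0)$ has an irreducible component $Z$ of dimension at least $n+1-N$,
that is, of codimension $c<N$ in $K^n$. Take $z\in Z$ and generators
$g_1,\ldots,g_c$ as in (B), and write $F_i=\sum_j g_ju_{ij}$ in the local
ring at $z$. As $c<N$, there is a nonzero $a\in K^N$ such that the $c$
functions $h_j:=\sum_i a_iu_{ij}$ vanish at $z$. We obtain an identity
\[
\sum_{i=1}^N a_iF_i(z+x)=\sum_{j=1}^c g_j(z+x)\,h_j(z+x)
\]
of power series in $x$, in which no factor on the right has a constant term.
Let $g_{j,e}$ and $h_{j,e}$ be the degree-$e$ parts of these factors, and
let $d:=\max\{d_i\mid a_i\neq0\}$. In degree $d$, the identity reads
\[
\sum_{i\colon d_i=d}a_iF_i=\sum_{j=1}^c\sum_{e=1}^{d-1}g_{j,e}\,h_{j,d-e}.
\qedhere
\]
\end{proof}

\subsection{From forms to tensors}

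Let $P$ be a pure polynomial functor and fix $U\in\Vec$. Denote by
$A^d(V)=S^d(V\otimes U^*)$ the space of forms of degree $d$ on $\Hom(V,U)$.
Then $A^d$ is a homogeneous polynomial functor of degree $d$: a linear map
$\psi\colon V\to W$ sends a form $g$ to the form
$\phi\mapsto g(\phi\circ\psi)$.

Let $\xi\in P_d(U)^*$, extended by zero to the other homogeneous parts of
$P(U)$. For $f\in P(V)$, define $\theta_\xi(f)\in A^d(V)$ by
\[
\theta_\xi(f)(\phi):=\xi(P(\phi)f).
\]
Since $P(\phi)P(\psi)=P(\phi\circ\psi)$, this is a morphism
$\theta_\xi\colon P\to A^d$. It depends linearly on $\xi$, and taking
$\phi=\id_U$ shows that it is nonzero when $\xi$ is. For $k\geq0$, let
$L_{U,k}$ be the subset of $P$ given by
\[
L_{U,k}(V):=\{f\in P(V)\mid \str(\theta_\xi(f))\leq k
\text{ for some $d\geq 1$ and some nonzero }\xi\in P_d(U)^*\}.
\]

\begin{prop}\label{prop:Cover}
The three conclusions of Theorem~\ref{thm:MainI} hold for $X=L_{U,k}$.
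\end{prop}
\begin{proof}
(1) Fix a decomposition of $P$ into Schur functors. For each summand $S$,
say of degree $d$, let $R$ be the sum of the other summands, and set
\[
Q_S:=R\oplus B,\qquad
B:=\Hom(A^d,S)\oplus\Hom(R,S)\oplus
\bigoplus_{e=1}^{d-1}(A^e\oplus A^{d-e})^{\oplus k}.
\]
The first two summands of $B$ are constant functors. So $\deg(B)<d$, and
therefore $Q_S\lessdot P$. Define a polynomial transformation
$\alpha_S\colon Q_S\to S\oplus R=P$ by
\[
\alpha_S\big(r,\rho,\tau,(g_j,h_j)_j\big):=
\Big(\rho\big(\textstyle\sum_j g_jh_j\big)-\tau(r),\ r\Big).
\]

Now let $f\in L_{U,k}(V)$, so that $\theta_\xi(f)=\sum_jg_jh_j$ with at most
$k$ terms, for some nonzero $\xi\in P_d(U)^*$. The morphism $\theta_\xi$ is
nonzero on some summand $S$, necessarily of degree $d$. As $S$ is
irreducible, $\theta_\xi|_S$ is injective, so it has a left inverse
$\rho\colon A^d\to S$. Write $f=(s,r)\in S(V)\oplus R(V)$ and put
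$\tau:=\rho\circ\theta_\xi|_R$. Then
\begin{equation}\label{eq:Solve}
s+\tau(r)=\rho(\theta_\xi(f))=\rho\big(\textstyle\sum_jg_jh_j\big).
\end{equation}
Padding the list of pairs $(g_j,h_j)$ with zeros, we find that
$f\in\im(\alpha_{S,V})$.

(2) The sets $\bigcup_S\overline{\im(\alpha_{S,V})}$ form a closed subset of
$P$ containing $L_{U,k}$. It is proper because, by (D),
$\dim P(K^n)-\dim Q_S(K^n)=\dim S(K^n)-\dim B(K^n)$ is positive for all $S$
when $n\gg0$.

(3) If $P=S$, then \eqref{eq:Solve} says that $f=\sum_j\rho(g_jh_j)$.
Decompose each $A^e$ into Schur functors, say $c_e$ of them. Expanding
$g_j\in A^e(V)$ and $h_j\in A^{d-e}(V)$ accordingly shows that
$\rho(g_jh_j)$ has strength at most $c_ec_{d-e}$. So $f$ has strength at
most $k\max_{0<e<d}c_ec_{d-e}$ if $d\geq2$, and $f=0$ if $d=1$.
\end{proof}

\subsection{Proof of Main Theorem I}

\begin{proof}[Proof of Theorem~\ref{thm:MainI}]
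Choose $U$ with $X(U)\neq P(U)$, and a basis $\xi_1,\ldots,\xi_N$ of
$P(U)^*$ that is a union of bases of the spaces $P_d(U)^*$. Let $f\in X(V)$.
The map $\Hom(V,U)\to P(U)$, $\phi\mapsto P(\phi)f$ takes its values in
$X(U)$, so it is not surjective. Its coordinates are the forms
$\theta_{\xi_i}(f)$, whose degrees are positive because $P$ is pure. By
Lemma~\ref{lm:Forms}, we have $f\in L_{U,k}(V)$ for $k:=N\deg(P)$. Thus
$X\subseteq L_{U,k}$, and Proposition~\ref{prop:Cover} applies.
\end{proof}

\section{Proof of Main Theorem II}\label{sec:ProofII}

In this section, $P$ is homogeneous of degree $d\geq1$, and we may assume
that $P\neq0$.

\subsection{Construction of the minimal class}\label{ssec:Construction}

For $w\in P(W)$ and $f\in P(U)$, write
$w\oplus f:=P(\iota_W)w+P(\iota_U)f$, where $\iota_W,\iota_U$ are the
inclusions into $W\oplus U$. Choose a basis of $P(K^m)$ for every $m\geq1$,
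and list all these basis vectors as $f_1,f_2,\ldots$, with
$f_j\in P(K^{m_j})$. Placing them in consecutive blocks of coordinates gives
a tensor
\[
p:=f_1\oplus f_2\oplus\cdots\in P_\infty.
\]
Fix $m$, and take $n$ so large that $K^n$ contains the finitely many blocks
with $m_j=m$. Let $\phi\colon K^n\to K^m$ be a scalar $c_j$ times the
identity on each such block, and zero on the other coordinates. Then
$P(\phi)p_n=\sum_{j\colon m_j=m}c_j^df_j$, which is an arbitrary element of
$P(K^m)$. So $X_p=P$, and the orbit of $p$ is dense by \eqref{eq:Dense}.

\subsection{Minimality of the class of $p$}

We need a version of Lemma~\ref{lm:Forms} with side conditions of lower
degree. It follows by the standard regularisation argument, as in
\cite{Schmidt,AH}.

\begin{lm}\label{lm:Relative}
Given $d,N,s$, there is a $k$ such that the following holds for all $n$. Let
$F_1,\ldots,F_N$ be forms of degree $d$ on $K^n$, and let $G_1,\ldots,G_s$
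be forms on $K^n$ of positive degrees less than $d$. If
$F(G^{-1}(0))\neq K^N$, then a nontrivial linear combination of the $F_i$
has strength at most $k$.
\end{lm}
\begin{proof}
Call $(s_{d-1},\ldots,s_1)$ the type of $G$, where $s_e$ counts the $G_j$ of
degree $e$. There are finitely many types for each $s$, so it suffices to
find a bound for each type. We use induction along the lexicographic order,
which well-orders the set of all types.

The map $(F,G)$ misses a point of the form $(y,0)$. By
Lemma~\ref{lm:Forms}, a nontrivial linear combination of its coordinates of
some degree $e$ equals $\sum_ig_ih_i$, with at most $b:=d(N+s)$ terms and
with factors of positive degrees less than $e$. If $e=d$, then the bound $b$
suffices. Otherwise, take a $G_j$ that has a nonzero coefficient in this
combination, and replace it by the forms $g_i$. The common zero set of the
new tuple is contained in $G^{-1}(0)$, so the hypothesis persists. The new
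type is smaller, and it is one of finitely many, as the new tuple has at
most $s+b$ members. The maximum of $b$ and the bounds for these smaller
types is a bound for the type of $G$.
\end{proof}

The next lemma adds one block. As in Brauer's diagonalisation method
\cite{Brauer}, the point is that the cross terms have lower degree in the
unknowns.

\begin{lm}\label{lm:Step}
Let $q\in P_\infty$ have a dense orbit, let $\psi\colon K^m\to W$ be linear,
and let $f\in P(U)$. Then there are $n\geq m$ and $\phi\colon K^n\to U$ such
that the map $(\psi\pi,\phi)\colon K^n\to W\oplus U$, where
$\pi\colon K^n\to K^m$ is the projection, specialises $q_n$ to
$(P(\psi)q_m)\oplus f$.
\end{lm}
\begin{proof}
For $n\geq m$, sort the terms of $P((\psi\pi,\phi))q_n$ by their degree in
$\phi$. As $P$ is homogeneous of degree $d$, the terms of degrees $0$ and
$d$ are $P((\psi\pi,0))q_n$ and $P((0,\phi))q_n$. So
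\[
P((\psi\pi,\phi))q_n=\big(P(\psi)q_m\oplus P(\phi)q_n\big)
+\Gamma_1(\phi)+\ldots+\Gamma_{d-1}(\phi),
\]
with $\Gamma_e$ homogeneous of degree $e$. Let $F$ be the tuple of the
$N=\dim P(U)$ coordinates of $\phi\mapsto P(\phi)q_n$, and let $G$ be the
tuple of the $s=(d-1)\dim P(W\oplus U)$ coordinates of the $\Gamma_e$. It
suffices to solve $F(\phi)=f$ and $G(\phi)=0$ for some $n$.

Suppose that this is impossible. Since $d,N,s$ do not depend on $n$,
Lemma~\ref{lm:Relative} gives a single $k$ with $q_n\in L_{U,k}(K^n)$ for
all $n\geq m$. By Proposition~\ref{prop:Cover}, $X_q$ then lies in a proper
closed subset of $P$. This contradicts \eqref{eq:Dense}.
\end{proof}

\begin{prop}\label{prop:Min}
If $q\in P_\infty$ has a dense orbit, then $p\preceq q$.
\end{prop}
\begin{proof}
Starting from $m=0$ and $W=0$, apply Lemma~\ref{lm:Step} to $f_1,f_2,\ldots$
in turn. This yields matrices $\psi_j$ with
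$P(\psi_j)q_{n_j}=f_1\oplus\cdots\oplus f_j$, where $\psi_{j+1}$ arises from
$\psi_j$ by first appending zero columns and then appending rows. Their
union is a matrix $M\in E$ with $P(M)q=p$.
\end{proof}

\subsection{Maximal tensors}

The following construction is a non-recursive variant of the one
in~\cite{BDDE}.

\begin{prop}\label{prop:Max}
Some $r\in P_\infty$ satisfies $q\preceq r$ for all $q\in P_\infty$.
\end{prop}
\begin{proof}
By (C) and (D), $P$ is a direct summand of some $(T^d)^{\oplus\ell}$. The
projection onto $P_\infty$ commutes with $E$, so we may assume that
$P=(T^d)^{\oplus\ell}$. Elements of $T^d_\infty$ are infinite linear
combinations of monomials $x_{i_1}\otimes\cdots\otimes x_{i_d}$. The
elements of $E$ are the substitutions of infinite linear forms for the
variables in which each $x_i$ occurs in only finitely many of the forms.

For $I\in\NN^{d-1}$ and $1\leq j\leq d$, let $v\otimes_jx_I$ denote the
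product $x_{I_1}\otimes\cdots\otimes x_{I_{d-1}}$ with $v$ inserted as the
$j$-th factor. To define $r$, relabel the countably many variables as $y_i$
and $z_{a,j,I}$, where $i\in\NN$ and $1\leq a\leq\ell$, and let the $a$-th
component of $r$ be
\[
r^{(a)}:=\sum_{j,I}z_{a,j,I}\otimes_jy_I.
\]
Given $q$, group the monomials of its component $q^{(a)}$ according to the
first position $j$ that holds the largest index, and the tuple $I$ of the
other indices. This gives $q^{(a)}=\sum_{j,I}v_{a,j,I}\otimes_jx_I$, where
$x_i$ occurs in the linear form $v_{a,j,I}$ only if no entry of $I$ exceeds
$i$. Hence the substitution $y_i\mapsto x_i$, $z_{a,j,I}\mapsto v_{a,j,I}$
belongs to $E$, and it sends $r$ to $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MainII}]
Take $p$ from \S\ref{ssec:Construction} and $r$ from
Proposition~\ref{prop:Max}. From $p\preceq r$ we get $X_r\supseteq X_p=P$,
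so both orbits are dense. Propositions~\ref{prop:Min} and~\ref{prop:Max}
give the two inequalities.
\end{proof}

\section{Further examples}\label{sec:Examples}

\subsection{Explicit bounds for Schur functors}

\begin{cor}\label{cor:Bound}
Let $P$ be a Schur functor of degree $d\geq1$, and suppose that some element
of $P(U)$ is not a specialisation of $f\in P(V)$. Then $f$ has strength at
most $(d-1)d^d\dim P(U)$.
\end{cor}
\begin{proof}
Put $k:=(d-1)\dim P(U)$. By Lemma~\ref{lm:Forms}, we have
$\str(\theta_\xi(f))\leq k$ for some $\xi\neq0$. By (D), $P(U)$ is spanned
by the images of the maps $P(\iota)$ with $\iota\in\Hom(K^d,U)$, so
$\eta:=\xi\circ P(\iota)$ is nonzero for some $\iota$. Since
$\theta_\eta(f)(\phi)=\theta_\xi(f)(\iota\circ\phi)$, we get
$f\in L_{K^d,k}(V)$. For the space $K^d$, the Cauchy formula
$S^e(V\otimes W)\cong\bigoplus_{\mu\vdash e}S_\mu(V)\otimes S_\mu(W)$
\cite[Lecture 6]{FH} shows that the numbers $c_e$ in the proof of
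Proposition~\ref{prop:Cover} are
$c_e=\sum_{\mu\vdash e}\dim S_\mu(K^d)\leq d^e$. So $f$ has strength at most
$kd^d$.
\end{proof}

\begin{ex}
The space $S^d(U)$ is spanned by $d$-th powers. For $P=S^d$ we may therefore
take $\iota\colon K\to U$, and then $\theta_\eta(f)$ is a nonzero scalar
multiple of $f$. This gives the Kazhdan-Ziegler theorem with an explicit
constant: a form of degree $d\geq 2$ and strength at least
$(d-1)\binom{m+d-1}{d}$ specialises to every form of degree $d$ in $m\geq1$
variables.
\end{ex}

\subsection{Non-homogeneous polynomial functors}

A least tensor with a dense orbit need not exist when $P$ is merely pure.

\begin{ex}
Take $P=S^2\oplus S^4$, and let $a=x_1^2+x_3^2+\ldots$ and
$b=x_2^4+x_4^4+\ldots$. Every form in finitely many variables is a sum of
powers of linear forms, so $X_{(a,b)}=X_{(a,b+a^2)}=P$. Hence $(a,b)$ and
$(a,b+a^2)$ have dense orbits.

Suppose that $(u,v)$ lies below both. Then $v\preceq b$ and
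$v-u^2\preceq b$. Subtracting, and absorbing signs into the linear forms, we
get $u^2=\sum_j\ell_j^4$, where each variable occurs in only finitely many
of the infinite linear forms $\ell_j$. If $u\neq0$, choose a vector $w$ of
finite support with $u(w)\neq0$, and differentiate twice in the direction
$w$:
\[
4u(w)\,u+2(\partial_wu)^2=12\sum_j\ell_j(w)^2\,\ell_j^2.
\]
Only finitely many $\ell_j(w)$ are nonzero, so the quadric $u$ has finite
rank. Thus the orbit of $(u,v)$ is not dense.
\end{ex}

\end{document}
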